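\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\allowdisplaybreaks

\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Dini}{\operatorname{Dini}}

\swapnumbers \numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\title[Kernel regularity in uniformly convex spaces]{Sharp kernel regularity for singular integrals in uniformly convex spaces}
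\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hyt\"onen proved that an $L_s$-bounded Calder\'on--Zygmund operator with $n$ active scales has norm $O(n^\theta)$, $\theta=1/p-1/q$, on functions with values in a space of martingale type $p$ and cotype $q$. He assumed a doubling measure, $p\le s\le q$, and a Dini condition of positive order. We obtain the same bound for upper doubling measures and all $1<s<\infty$, under a Dini condition of the negative order $-\theta$. With no smoothness at all, we obtain $O(n(\log n)^{\theta-1})$, and a power saving if $\theta<\frac12$.

For $\theta\ge\frac12$, both the order $-\theta$ and the logarithmic bound are optimal. The examples are twisted sums of $\ell_q$ and $\ell_p$. They also give a uniformly convex space with $N$-dimensional subspaces at distance at least $c\sqrt{N/\log N}$ from Euclidean space.
\end{abstract}

\maketitle

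\section{Introduction}

A singular integral whose kernel lives on $n$ dyadic scales has norm $O(n)$ on $L_s(\mu;\X)$ for every Banach space $\X$. A bound independent of $n$ requires the UMD property, already for the Hilbert transform \cite{Bourgain:83,Burkholder:83}. Hyt\"onen \cite{H} showed that uniformly convex spaces lie in between: the growth is at most a power $n^\theta$ with $\theta<1$. The exponent is expressed through the following notions.

\begin{definition}
Let $1<p\le 2\le q<\infty$. A Banach space $\X$ has \emph{martingale type} $p$, respectively \emph{martingale cotype} $q$, if the first, respectively the second, of the inequalities
\[
 \Big\|\sum_j d_j\Big\|_s\lesssim\Big\|\Big(\sum_j\|d_j\|^p\Big)^{1/p}\Big\|_s,\qquad
 \Big\|\Big(\sum_j\|d_j\|^q\Big)^{1/q}\Big\|_s\lesssim\Big\|\sum_j d_j\Big\|_s
\]
holds for all finite $\X$-valued martingale difference sequences on $\sigma$-finite measure spaces. The initial value counts as a difference, and $\|\cdot\|_s$ is the $L_s$ norm for one, and then for every, $s\in(1,\infty)$.
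\end{definition}

A space has these properties for some $p$ and $q$ exactly when it has an equivalent uniformly convex norm \cite{Enflo,Pisier:75}. Its dual $\X'$ then has martingale type $q'$ and cotype $p'$. See \cite{HNVW,Pisier:book} for this theory.

The main theorem of \cite{H} gives $\theta=1/p-1/q$. It assumes a doubling measure, $p\le s\le q$, and a kernel whose modulus of continuity $\omega$ satisfies
\[
 \|\omega\|_{\Dini^\nu}:=\int_0^1\omega(t)\Big(1+\log\frac1t\Big)^\nu\frac{dt}{t}<\infty
\]
for a positive $\nu$, stated there as $\max(1/p,1/q')$. According to \cite{H}, the exponent $\theta$ is optimal by earlier work of Hyt\"onen and Naor on finite Hilbert transforms. What can be improved, therefore, are the hypotheses, and we ask how much smoothness is needed, if any. Write $\omega_\alpha(t):=(1+\log\frac1t)^{-\alpha}$. The remaining terminology is explained in Section \ref{sec:setup}.

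\begin{theorem}\label{thm:main}
Let $(E,d,\mu)$ be an upper doubling metric measure space and $1<s<\infty$. Let $Tf(u)=\int_E K(u,v)f(v)\,d\mu(v)$, where $K$ satisfies the size estimate \eqref{eq:size} and is supported in $\{r\le d(u,v)<R\}$, and put $n:=1+\log(R/r)$. Suppose that $T$ has norm $\lesssim1$ on the scalar space $L_s(\mu)$.

Let $\X$ have martingale type $p$ and cotype $q$, with $\theta:=1/p-1/q>0$, and let $\|T\|_\X$ be the norm of $T$ on $L_s(\mu;\X)$.
\begin{enumerate}
\item\label{it:dini} If $K$ is $\omega$-standard, then
\[
 \|T\|_\X\lesssim n^\theta\Big(1+\sum_{1\le m\le n}\frac{\omega(2^{-m})}{m^\theta}\Big)
 \lesssim n^\theta\big(1+\|\omega\|_{\Dini^{-\theta}}\big).
\]
\item\label{it:rough} Without any smoothness assumption,
\[
 \|T\|_\X\lesssim n(\log 2n)^{\theta-1}.
\]
If $\theta<\frac12$, then even $\|T\|_\X\lesssim n^{1-\gamma}$ for some $\gamma=\gamma(p,q,s)>0$.
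\item\label{it:mid} If $K$ is $\omega_\alpha$-standard with $0<\alpha<1-\theta$, and $p\le s\le q$, then
\[
 \|T\|_\X\lesssim n^{1-\alpha}(\log 2n)^{\theta-1}.
\]
\end{enumerate}
\end{theorem}

When $\theta=0$, the space $\X$ is isomorphic to a Hilbert space by Kwapie\'n's theorem, and $\|T\|_\X\lesssim1$ by that of Marcinkiewicz and Zygmund.

One might hope for a power saving in \eqref{it:rough} in every uniformly convex space. This is false.

\begin{theorem}\label{thm:sharp}
Let $1<p\le2\le q<\infty$ and $\theta=1/p-1/q\ge\frac12$. There is a Banach space $\X$ of martingale type $p$ and cotype $q$ with the following property. For every $s\in(1,\infty)$, every modulus $\omega$ and all large integers $n$, there is an $\omega$-standard kernel on $E=\{0,\dots,2^n-1\}$, with the usual distance and counting measure, such that
\[
 \|T\|_{\ell_s\to\ell_s}\lesssim1,\qquad \|T\|_\X\gtrsim n\,\omega(2^{-n})(\log n)^{\theta-1}.
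\]
The implied constants depend only on $p,q,s$.
\end{theorem}

Taking $\omega\equiv1$ and $\omega=\omega_\alpha$, we see that \eqref{it:rough} and \eqref{it:mid} give the exact order of growth for $\theta\ge\frac12$. We also obtain the precise range of validity of both nontrivial assertions of the theorem in \cite{H}.

\begin{corollary}\label{cor}
Fix $s\in(1,\infty)$, and consider the operators of Theorem \ref{thm:main} with $\omega$-standard kernels.
\begin{enumerate}
\item They satisfy $\|T\|_\X\lesssim n^{1-\gamma}$, with some $\gamma=\gamma(\X)>0$, for every uniformly convex $\X$ if and only if $\omega\lesssim\omega_\alpha$ for some $\alpha>0$.
\item Let $\theta=1/p-1/q\ge\frac12$. The condition $\|\omega\|_{\Dini^\nu}<\infty$ guarantees $\|T\|_\X\lesssim n^\theta$ for all $\X$ of martingale type $p$ and cotype $q$ if and only if $\nu\ge-\theta$.
\end{enumerate}
\end{corollary}

For $\theta<\frac12$ we do not determine the optimal order $\nu$ under the hypothesis of $L_s$-boundedness. It is again $-\theta$ if that hypothesis is replaced by testing conditions; see Section \ref{sec:remarks}.

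Positive Dini orders are familiar from the scalar $T(1)$ theorem, where $\nu=\frac12$ was long the best known \cite{DYY,Figiel,GH}. Li \cite{Li} recently reached $\nu=0$ on $\R^d$ by grouping the scales into blocks of geometrically increasing length. Such blocks also drive our proof of \eqref{it:dini}. We organise them by repeated bisection, as in Young's theory of integration \cite{Young}. The only operator estimates needed are versions of the two lemmas that handle the extreme scales in \cite[Section 4]{H}. Random cubes and paraproducts are not used.

The proof of \eqref{it:rough} uses an energy increment in the spirit of Frieze and Kannan \cite{FK}, and a pigeonholing of scales reminiscent of Tao's entropy decrement \cite{Tao}. The examples use twisted sums, which go back to Enflo, Lindenstrauss and Pisier \cite{ELP} and Kalton and Peck \cite{KP}.

\section{Set-up}\label{sec:setup}

We use the framework of \cite{H:10}. The metric space $(E,d)$ is geometrically doubling: each ball is covered by boundedly many balls of half the radius. The Borel measure $\mu$ is \emph{upper doubling}: there is a positive function $\lambda(u,t)$, measurable in $u$ and non-decreasing in $t$, such that
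\[
 \mu(B(u,t))\le\lambda(u,t),\quad \lambda(u,2t)\lesssim\lambda(u,t),\quad
 \lambda(u,t)\lesssim\lambda(v,t)\ \text{ if } d(u,v)\le t.
\]
A doubling space is the special case $\lambda(u,t)=\mu(B(u,t))$. Kernels are measurable and satisfy the \emph{size estimate}
\begin{equation}\label{eq:size}
 |K(u,v)|\lesssim\frac1{\lambda(u,d(u,v))}.
\end{equation}
A \emph{modulus} is any non-decreasing $\omega:(0,1]\to[0,1]$. We call $K$ \emph{$\omega$-standard} if, in addition,
\[
 |K(u,v)-K(u,w)|+|K(v,u)-K(w,u)|\lesssim
 \omega\Big(\frac{d(v,w)}{d(u,v)}\Big)\frac1{\lambda(u,d(u,v))}
\]
whenever $0<d(v,w)\le\frac12d(u,v)$. Implied constants may depend on the constants in these hypotheses, on $s,p,q,\alpha$, and on the martingale constants of $\X$, but never on $r$ and $R$.

The hypotheses of Theorem \ref{thm:main} are unchanged when $(T,s,\X)$ is replaced by $(T^*,s',\X')$, and so is $\theta$. By splitting $K$ into real and imaginary parts, we may use real scalars throughout. (For a complex version of Theorem \ref{thm:sharp}, complexify $\X$.) After decreasing $r$ and changing $n$ by a bounded factor, we may also assume that
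\[
 r=2^{1-n}R,\qquad n\text{ is a power of two}.
\]

Put $\ell_k:=2^{-k}R$ for $0\le k\le n$, and
\[
 A_k\phi(u):=\frac1{\lambda(u,\ell_k)}\int_{B(u,5\ell_k)}\phi\,d\mu .
\]

\begin{lemma}\label{lem:A}
For $1<t<\infty$ and any finite family of indices $k_j$ and functions $\phi_j\ge0$,
\[
 \Big\|\Big(\sum_j(A_{k_j}\phi_j)^2\Big)^{1/2}\Big\|_t\lesssim\Big\|\Big(\sum_j\phi_j^2\Big)^{1/2}\Big\|_t .
\]
\end{lemma}

\begin{proof}
We have $A_k1\lesssim1$, and $A_k^*\phi\lesssim A_k\phi$ for $\phi\ge0$. The maximal operator $A_*:=\sup_kA_k$ is of weak type $(1,1)$ by the $5r$-covering lemma, because $\mu(B(u,25\ell_k))\lesssim\lambda(u,\ell_k)$. Hence it is bounded on $L_t$ for $1<t\le\infty$. For $t\ge2$, the claim follows from
\[
 \int\sum_j(A_{k_j}\phi_j)^2h\,d\mu\lesssim\int\sum_jA_{k_j}(\phi_j^2)h\,d\mu\lesssim\int\sum_j\phi_j^2A_*h\,d\mu,
 \qquad 0\le h\in L_{(t/2)'} .
\]
For $t<2$ it follows by duality.
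\end{proof}

\section{Dyadic cubes and truncations}

A crude version of Christ's cubes \cite{Christ} is enough. For $0\le k\le n$, enumerate a maximal $\ell_k/4$-separated set $Z_k\subseteq E$. Attach each point of $E$ to the first point of $Z_n$ within distance $\ell_n/4$, and each point of $Z_{k+1}$ to the first point of $Z_k$ within distance $\ell_k/4$. Grouping the points of $E$ by their ancestor in $Z_k$ gives nested Borel partitions $\DD_k$. Each $Q\in\DD_k$ has diameter at most $\ell_k$, and each ball of radius $5\ell_k$ meets boundedly many of these cubes. We write $\ave{f}_Q$ for the average on $Q$, and $\E_k$ for the conditional expectation on $\DD_k$, ignoring cubes of measure zero.

Let $\chi$ equal $1$ on $[0,1]$ and $0$ on $[2,\infty)$, and be affine on $[1,2]$. Let $T_{\ge k}$ have kernel $K(u,v)\chi(d(u,v)/\ell_k)$, so that $T_{\ge0}=T$ and $T_{\ge n}=0$. For an interval of integers $I=[a,b)$, put
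\[
 T_k:=T_{\ge k}-T_{\ge k+1},\qquad T_I:=\sum_{k\in I}T_k=T_{\ge a}-T_{\ge b}.
\]
The kernel $K_k$ of $T_k$ is supported in $\ell_k/2\le d(u,v)\le2\ell_k$, where it is $O(1/\lambda(u,\ell_k))$.

\begin{lemma}\label{lem:test}
Under the hypotheses of Theorem \ref{thm:main}, with no smoothness assumed, the operators $T_I$ are uniformly bounded on the scalar space $L_s(\mu)$. Moreover, if each $F_j:E\to\X$ is constant on the cubes of $\DD_{k_j}$, then
\[
 \Big\|\Big(\sum_j\|T_{\ge k_j}F_j\|^2\Big)^{1/2}\Big\|_s\lesssim\Big\|\Big(\sum_j\|F_j\|^2\Big)^{1/2}\Big\|_s .
\]
\end{lemma}

\begin{proof}
Only the boundedly many $Q\in\DD_k$ meeting $B(u,2\ell_k)$ contribute to $T_{\ge k}F(u)$, and they lie in $B(u,5\ell_k)$. The kernel of $T-T_{\ge k}$ is $O(1/\lambda(u,\ell_k))$. So for any $F$ we have, pointwise,
\[
 \|T_{\ge k}F\|\lesssim\sup_{Q\in\DD_k}\|T(1_QF)\|+A_k\|F\| .
\]
For scalar $F$, bound the supremum by the $\ell_s$ sum to get the first claim.

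If $F$ is constant on $Q$, then $\|T(1_QF)\|=|T(1_Q\|F\|)|$. Bound the supremum by the $\ell_2$ sum. The second claim then follows from Lemma \ref{lem:A} and the Marcinkiewicz--Zygmund theorem, by which $T$ is bounded on $L_s(\mu;\ell_2)$.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $K$ be $\omega$-standard and $\eps_m:=2^{-m}+\omega(2^{1-m})$. For $k<c\le n$, the kernel of $T_k(\Id-\E_c)$ is supported in $d(u,v)\le3\ell_k$ and is $O(\eps_{c-k}/\lambda(u,\ell_k))$.
\end{lemma}

\begin{proof}
For $v\in Q\in\DD_c$, this kernel is the average of $K_k(u,v)-K_k(u,w)$ over $w\in Q$. This gives the support, and also the bound if $m:=c-k=1$.

Let $m\ge2$. If the difference is non-zero, we may assume by symmetry that $K_k(u,v)\neq0$. Then $d(v,w)\le2^{-m}\ell_k\le2^{1-m}d(u,v)$. Between $v$ and $w$, the cut-off factor in $K_k$ changes by $O(2^{-m})$, and $K$ changes by $O(\omega(2^{1-m})/\lambda(u,\ell_k))$.
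\end{proof}

\section{Bisecting the range of scales}\label{sec:bisect}

We now prove Theorem \ref{thm:main}\eqref{it:dini}. Let $f\in L_s(\mu;\X)$ and $g\in L_{s'}(\mu;\X')$ have norm one. Put $P_0:=0$, $P_n:=\Id$, and $P_k:=\E_k$ for $0<k<n$. For a dyadic interval $I=[a,b)\subseteq[0,n)$, let
\[
 f_I:=(P_b-P_a)f,\qquad g_I:=(P_b-P_a)g,\qquad \Gamma(I):=\pair{T_If_I}{g_I}.
\]
Thus $\Gamma([0,n))=\pair{Tf}{g}$. The $f_I$ with $|I|=M$ form a martingale difference sequence of length $n/M$. By martingale cotype and H\"older's inequality,
\begin{equation}\label{eq:sq}
\begin{split}
 \Big\|\Big(\sum_{|I|=M}\|f_I\|^2\Big)^{1/2}\Big\|_s&\lesssim\Big(\frac nM\Big)^{1/2-1/q},\\
 \Big\|\Big(\sum_{|I|=M}\|g_I\|^2\Big)^{1/2}\Big\|_{s'}&\lesssim\Big(\frac nM\Big)^{1/p-1/2}.
\end{split}
\end{equation}
The product of these two bounds is $(n/M)^\theta$.

If $|I|\ge2$, let $I'=[a,c)$ and $I''=[c,b)$ be its halves. By trilinearity,
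\begin{equation}\label{eq:defect}
\begin{split}
 \Gamma(I)-\Gamma(I')-\Gamma(I'')
 &=\pair{T_{I'}f_{I''}}{g_I}+\pair{f_{I'}}{T_{I'}^*g_{I''}}\\
 &\quad+\pair{T_{I''}f_{I'}}{g_I}+\pair{f_{I''}}{T_{I''}^*g_{I'}}.
\end{split}
\end{equation}
Summing over all dyadic $I$ with $|I|\ge2$, the left side telescopes to $\pair{Tf}{g}-\sum_{|I|=1}\Gamma(I)$. Since $\|T_kF\|\lesssim A_k\|F\|$, Lemma \ref{lem:A} and \eqref{eq:sq} give $\sum_{|I|=1}|\Gamma(I)|\lesssim n^\theta$.

Fix $M\ge2$ and sum the right side of \eqref{eq:defect} over $|I|=M$. In the third term, $T_{I''}=T_{\ge c}-T_{\ge b}$ acts on a function that is constant on the cubes of $\DD_c$, hence also on those of $\DD_b$. By Cauchy--Schwarz, H\"older, Lemma \ref{lem:test} and \eqref{eq:sq},
\begin{equation}\label{eq:third}
 \sum_{|I|=M}|\pair{T_{I''}f_{I'}}{g_I}|\lesssim(n/M)^\theta .
\end{equation}
The fourth term is handled in the same way, with $T^*$ in place of $T$.

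In the first term we have $\E_cf_{I''}=0$, so Lemma \ref{lem:smooth} gives
\[
 \|T_{I'}f_{I''}\|\lesssim\sum_{m=1}^{M/2}\eps_mA_{c-m}\|f_{I''}\|.
\]
Applying Lemma \ref{lem:A} for each $m$, and then \eqref{eq:sq}, we get
\[
 \sum_{|I|=M}|\pair{T_{I'}f_{I''}}{g_I}|\lesssim\Big(\frac nM\Big)^\theta\Big(1+\sum_{m\le M}\omega(2^{-m})\Big).
\]
The second term is symmetric. Finally we sum over the powers of two $M\le n$. Since $\theta>0$, the sum of $M^{-\theta}$ over those with $M\ge m$ is $O(m^{-\theta})$. This proves \eqref{it:dini}. \qed

\section{Estimates on a single scale}

Without smoothness, we need to know that a bounded kernel that is small on scalar functions is also small on $\X$-valued ones. In this section and the next, $\X$ and $\theta$ are as in Theorem \ref{thm:main}.

\begin{lemma}\label{lem:riesz}
Let $\mathcal A,\mathcal B$ be finite probability spaces and $h:\mathcal A\times\mathcal B\to[-1,1]$. Put
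\[
 \eta:=\sup_{|\psi|,|\phi|\le1}|\E\,h(a,b)\psi(a)\phi(b)| .
\]
If $\xi:\mathcal A\to\X'$ and $x:\mathcal B\to\X$ take values in the unit balls, then for every integer $L\ge2$,
\[
 |\E\,h(a,b)\pair{x(b)}{\xi(a)}|\lesssim L^{\theta-1}+8^L\eta .
\]
\end{lemma}

\begin{proof}
Enlarge $\mathcal A$ and $\mathcal B$ by independent random signs $\epsilon,\epsilon'$, and replace $h,\xi,x$ by $\epsilon\epsilon'h,\epsilon\xi,\epsilon'x$. Neither side of the claim changes. Now $x$ and $\xi$ are symmetric, and $h$ has mean zero in each variable.

For $\mathbf a\in\mathcal A^L$ and $\mathbf b\in\mathcal B^L$, define
\begin{gather*}
 \rho_{\mathbf b}(a):=\prod_{j=1}^L(1+h(a,b_j)),\qquad W(\mathbf a,\mathbf b):=\prod_{i=1}^L\rho_{\mathbf b}(a_i),\\
 Z(\mathbf b):=\E_a\rho_{\mathbf b}(a),\qquad Z'(\mathbf a):=\E_b\prod_{i=1}^L(1+h(a_i,b)).
\end{gather*}
Then $W\ge0$, $\E_{\mathbf a}W=Z^L$ and $\E_{\mathbf b}W=(Z')^L$. We have
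\[
 Z'-1=\sum_i\E_b\Big[h(a_i,b)\prod_{i'<i}(1+h(a_{i'},b))\Big].
\]
Suppose that the $a_i$ are drawn independently, with densities at most $D$. Conditioning the $i$th term on $a_1,\dots,a_{i-1}$ gives
\begin{equation}\label{eq:Z}
 \E|Z'-1|\le 2^LD\eta .
\end{equation}
The symmetric statement holds for $Z$.

Let $G:=\{|Z-1|\le L^{-2}\}$ and $G':=\{|Z'-1|\le L^{-2}\}$, and put
\[
 V:=\Big\langle\frac1L\sum_jx(b_j),\frac1L\sum_i\xi(a_i)\Big\rangle,\qquad |V|\le1 .
\]
Both marginals of $1_G1_{G'}W$ are at most $e$. By Cauchy--Schwarz, the type $p$ of $\X$ and the type $q'$ of $\X'$,
\[
 |\E[1_G1_{G'}WV]|\lesssim L^{1/p-1}L^{1/q'-1}=L^{\theta-1}.
\]
For $\mathbf b\in G$, the function $W/Z^L$ is a product density in $\mathbf a$ with factors at most $2^{L+1}$. By \eqref{eq:Z} and Markov's inequality, removing $1_{G'}$ therefore changes the expectation by $O(L^24^L\eta)$. By exchangeability,
\[
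 \E[1_GWV]=\E\big[1_GZ^{L-1}\rho_{\mathbf b}(a_1)\pair{x(b_1)}{\xi(a_1)}\big].
\]
Removing $Z^{L-1}$ costs $O(1/L)$, because $\E\rho_{\mathbf b}(a_1)=1$. Removing $1_G$ then costs at most $2^L\P(G^c)\le L^24^L\eta$. After integrating out $b_2,\dots,b_L$, what remains is
\[
 \E[(1+h(a_1,b_1))\pair{x(b_1)}{\xi(a_1)}]=\E[h\pair{x}{\xi}].
\]
Since $L^24^L\lesssim8^L$, the lemma follows.
\end{proof}

We will use this in a dual form.

\begin{definition}
Let $\delta>0$ and $\Lambda\ge1$. We say that $\X$ has property $\mathrm D(\delta,\Lambda)$ if the following holds. For every finite set $\Sigma$, linear contraction $U:\ell_1(\Sigma)\to\X$ and non-negative $\pi\in\ell_1(\Sigma)$, there is a finitely supported probability $\rho$ on $[-1,1]^\Sigma$ such that
\[
 \|Uz\|\le\delta\|\pi\|_{\ell_1}+\Lambda\int|\pair{z}{\phi}|\,d\rho(\phi)\qquad\text{whenever }|z|\le\pi\text{ coordinatewise}.
\]
\end{definition}

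\begin{lemma}\label{lem:D}
There is a constant $C$ such that, for every integer $L\ge2$, the space $\X$ has the properties $\mathrm D(CL^{\theta-1},C8^L)$ and $\mathrm D(CL^{\theta-1/2},L^3)$.
\end{lemma}

\begin{proof}
We may assume that $\pi$ is a probability. Write $z=\psi\pi$ with $|\psi|\le1$, and $x(\sigma):=Ue_\sigma$. Then $Uz=\E_\pi[\psi x]$ and $\pair z\phi=\E_\pi[\psi\phi]$.

Let $\nu$ be a finitely supported probability on $[-1,1]^\Sigma$. Apply Lemma \ref{lem:riesz} with $h(\psi,\sigma)=\psi(\sigma)$ and with $\xi(\psi)$ norming $\E_\pi[\psi x]$. It gives
\[
 \min_{\phi\in\{\pm1\}^\Sigma}\int\big(\|\E_\pi[\psi x]\|-C8^L|\E_\pi[\psi\phi]|\big)\,d\nu(\psi)\le CL^{\theta-1}.
\]
The minimax theorem, for a game in which one player has finitely many pure strategies, provides a probability $\rho$ on $\{\pm1\}^\Sigma$ that works for all $\psi$. This is the first property.

For the second, we use the following consequence of theorems of Kwapie\'n and Tomczak-Jaegermann (see \cite{TJ}). In a space of Rademacher type $p$ and cotype $q$, every subspace of dimension at most $L$ is $O(L^{1/p-1/q})$-isomorphic to a Hilbert space. We apply it to $\X'$.

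Let $u\psi:=\E_\pi[\psi x]$ on $L_2(\pi)$. Choose $\phi_1,\dots,\phi_L$ successively, each maximising $\|u\phi_j\|$ among the unit vectors orthogonal to the previous ones. (If the space is exhausted, put $\phi_j=0$.) Let $\xi_j$ be unit functionals norming $u\phi_j$. The norm of $u$ on the orthogonal complement of all the $\phi_j$ is at most
\[
 \frac1L\sum_j\|u\phi_j\|=\frac1L\E_\pi\Big\langle x,\sum_j\phi_j\xi_j\Big\rangle
 \le\frac1L\Big\|\sum_j\phi_j\xi_j\Big\|_{L_2(\pi;\X')}\lesssim L^{\theta-1/2}.
\]
Hence $\|u\psi\|\le CL^{\theta-1/2}+\sum_j|\E_\pi[\psi\phi_j]|$ for $|\psi|\le1$. Discarding the part of each $\phi_j$ where $|\phi_j|>L^2$ changes the sum by at most $1/L$. So we may take $\rho$ uniform on the $L$ functions $L^{-2}\phi_j1_{\{|\phi_j|\le L^2\}}$.
\end{proof}

\section{Kernels without smoothness}

\begin{proposition}\label{prop:rough}
Let $I\subseteq[0,n)$ be an interval of $m$ integers, where $m$ is a power of two, and let $0\le\alpha<1$. For $k\in I$, let $S_k$ have a kernel that is supported in $d(u,v)\le3\ell_k$ and is $O(1/\lambda(u,\ell_k))$. Suppose that, for every subinterval $B\subseteq I$, the operator $S_B:=\sum_{k\in B}S_k$ has norm $O(m^\alpha)$ on the scalar space $L_s(\mu)$. Then
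\[
 \|S_I\|_\X\lesssim m(\log2m)^{\theta-1}.
\]
If $\theta<\frac12$, then $\|S_I\|_\X\lesssim m^{1-\gamma}$ with $\gamma=\gamma(p,q,s,\alpha)>0$.
\end{proposition}

\begin{proof}
Let $t:=\max(q,s,s')$, and let $J$ be the largest power of two with $J^4\le m^{1-\alpha}$. We show that property $\mathrm D(\delta,\Lambda)$ implies
\begin{equation}\label{eq:goal}
 \|S_I\|_\X\lesssim m\big(\delta+\Lambda J^{-1/t}\big),
\end{equation}
uniformly in $\delta$ and $\Lambda$. The two claims then follow from Lemma \ref{lem:D}, with $8^L\asymp J^{1/(2t)}$ and $L^3\asymp J^{1/(2t)}$ respectively.

A cube of $\DD_k$ within distance $3\ell_k$ of $u$ lies in $B(u,5\ell_k)$. Hence, for scalar $\phi$,
\begin{equation}\label{eq:SAE}
 |S_k\phi|\lesssim A_k\E_k|\phi| .
\end{equation}
Fix $f\in L_s(\mu;\X)$ of norm one.

\emph{Step 1: reduction to functions with few values.} For $F:E\to\X$, put
\[
 [F]_k:=\sum_{Q\in\DD_k}1_Q\sup_{\|\xi\|\le1}\big\langle|\pair F\xi|\big\rangle_Q .
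\]
Applying \eqref{eq:SAE} to each $\pair F\xi$ gives $\|S_kF\|\lesssim A_k[F]_k$, and so $\|S_kF\|_s\lesssim\|[F]_k\|_s$.

Split $I$ into $J$ equal intervals $I_j=[a_{j-1},a_j)$. We construct functions $\sigma_1,\dots,\sigma_J:E\to\{\pm1\}$ inductively. We denote by $f_j$ the conditional expectation of $f$ given $\DD_{a_j}$ and $\sigma_1,\dots,\sigma_j$.

Given $f_{j-1}$, choose $k\in I_j$ to maximise $\|[f-f_{j-1}]_k\|_s$. For each $Q\in\DD_k$, choose $\xi_Q$ attaining at least half of the supremum in the definition of $[f-f_{j-1}]_k$. On $Q$, let $\sigma_j$ be the sign of $\pair{f-f_{j-1}}{\xi_Q}$. Then
\[
 \int_Q|\pair{f-f_{j-1}}{\xi_Q}|\,d\mu=\int_Q\sigma_j\pair{f_j-f_{j-1}}{\xi_Q}\,d\mu\le\int_Q\|f_j-f_{j-1}\|\,d\mu .
\]
Thus $[f-f_{j-1}]_k\le2\E_k\|f_j-f_{j-1}\|$. The $f_j$ form a martingale. By the choice of $k$, the inequalities of H\"older and Minkowski, and martingale cotype,
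\begin{equation}\label{eq:step1}
 \sum_{j=1}^J\|S_{I_j}(f-f_{j-1})\|_s\lesssim\frac mJ\sum_{j=1}^J\|f_j-f_{j-1}\|_s\lesssim mJ^{-1/t}.
\end{equation}

\emph{Step 2: the distribution of the values varies slowly.} Fix $j$, and write $F:=f_{j-1}$, $\Sigma:=\{\pm1\}^{j-1}$ and $\sigma:=(\sigma_1,\dots,\sigma_{j-1})$. Define
\[
 \Phi(v):=\|F(v)\|\,e_{\sigma(v)}\in\ell_1(\Sigma),\qquad\text{so that}\quad\|\Phi\|_s\le1 .
\]
On each $Q\in\DD_{a_{j-1}}$, the function $F$ depends only on $\sigma$. Hence $F=U_Q\Phi$ on $Q$, for a linear contraction $U_Q:\ell_1(\Sigma)\to\X$.

Split $I_j$ into $J^2$ equal intervals $B=[b,b')$, and put $\Delta_B:=\E_{b'}-\E_b$. We claim that
\begin{equation}\label{eq:slow}
 J^{-2}\sum_B\|\Delta_B\Phi\|_s\lesssim J^{-1/t}.
\end{equation}
Since $|\Sigma|\le2^J$, the space $\ell_1(\Sigma)$ is $2$-isomorphic to $\ell_{1+1/J}(\Sigma)$. The latter is $2$-uniformly convex with constant $\sqrt J$ \cite{BCL}, so it has martingale cotype $2$ in $L_2$ with constant $O(\sqrt J)$ \cite{Pisier:75}. Give the set of intervals $B$ the uniform probability. The map $\Phi\mapsto(\Delta_B\Phi)_B$ then has norm $O(J^{-1/2})$ between the $\ell_1(\Sigma)$-valued $L_2$ spaces. It has norm at most $2$ between the $L_1$ spaces and between the $L_\infty$ spaces. By interpolation, its norm between the $L_s$ spaces is $O(J^{-1/\max(s,s')})$, which gives \eqref{eq:slow}.

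\emph{Step 3: using the scalar bound.} Fix $B=[b,b')$ and $P\in\DD_b$. Let $U:=U_Q$ for the cube $Q\supseteq P$ of Step 2, let $\pi:=\ave\Phi_P$, and let $\rho$ be given by $\mathrm D(\delta,\Lambda)$. Put $z:=S_B(1_P\Phi)$, so that $S_B(1_PF)=Uz$. By \eqref{eq:SAE}, we have coordinatewise $|z|\le\tau\pi+y$, where
\[
 \tau:=C\sum_{k\in B}A_k1_P,\qquad y:=C\sum_{k\in B}A_k\big(1_P|\E_k\Phi-\E_b\Phi|\big).
\]
At each point of $E$, split $z=z'+z''$ with $|z'|\le\tau\pi$ and $|z''|\le y$. Applying $\mathrm D(\delta,\Lambda)$ to $z'/\tau$ (if $\tau\neq0$) gives
\[
 \|Uz\|\le\delta\tau\|\pi\|_{\ell_1}+\Lambda\int|\pair z\phi|\,d\rho(\phi)+2\Lambda\|y\|_{\ell_1}.
\]
Here $\|\pi\|_{\ell_1}=\ave{\|F\|}_P$. Also $\pair z\phi=S_B(1_P\pair\Phi\phi)$, and $\pair\Phi\phi$ is a scalar function bounded by $\|F\|$. Finally, $\E_k\Phi-\E_b\Phi=\E_k\Delta_B\Phi$ for $k\in B$. Taking $L_s$ norms, we obtain
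\[
 \|S_B(1_PF)\|_s\lesssim(\delta|B|+\Lambda m^\alpha)\|1_PF\|_s+\Lambda|B|\,\|1_P\Delta_B\Phi\|_s .
\]
The supports of the functions $S_B(1_PF)$, $P\in\DD_b$, have bounded overlap. So the same inequality holds with $1_P$ removed. Sum it over $B$, using \eqref{eq:slow}, and then over $j$:
\[
 \sum_j\|S_{I_j}f_{j-1}\|_s\lesssim\delta m+\Lambda J^3m^\alpha+\Lambda mJ^{-1/t}.
\]
Since $J^3m^\alpha\le m/J$, this and \eqref{eq:step1} prove \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\eqref{it:rough} and \eqref{it:mid}]
For \eqref{it:rough}, apply the proposition with $S_k=T_k$, $m=n$ and $\alpha=0$. Its hypothesis holds by Lemma \ref{lem:test}.

For \eqref{it:mid}, we return to Section \ref{sec:bisect}. The intervals of length one and the last two terms of \eqref{eq:defect} contribute $O(n^\theta)$ in total, by \eqref{eq:third}. This is acceptable, since $\theta<1-\alpha$.

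Consider the first term, with $|I|=M$. Apart from $k=c-1$, the interval $I'$ consists of the blocks $\{k:m<c-k\le2m\}$, where $m\le M/4$ is a power of two. On such a block, $S_k:=m^\alpha T_k(\Id-\E_c)$ satisfies the hypotheses of the proposition, by Lemmas \ref{lem:test} and \ref{lem:smooth}. Hence
\[
 \|T_{I'}(\Id-\E_c)\|_\X\lesssim1+\sum_m m^{1-\alpha}(\log2m)^{\theta-1}\lesssim M^{1-\alpha}(\log2M)^{\theta-1}.
\]
Since $s\le q$ and $s'\le p'$, the inequalities of H\"older and Minkowski and martingale cotype give
\[
 \sum_{|I|=M}\|f_{I''}\|_s\|g_I\|_{s'}\lesssim(n/M)^{1-1/q-1/p'}=(n/M)^\theta .
\]
The second term of \eqref{eq:defect} is symmetric. As $1-\alpha>\theta$, the sum of $(n/M)^\theta M^{1-\alpha}(\log2M)^{\theta-1}$ over the powers of two $M\le n$ is dominated by its last term.
\end{proof}

\section{Twisted sums}

In this section $1<p<2<q<\infty$ and $\theta=1/p-1/q$. The strict inequalities are automatic when $\theta\ge\frac12$. The number $N\ge2$ is a power of two, and for $a\in\R^N$ we write $\|a\|_p$ for the $\ell_p$ norm.

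\begin{lemma}\label{lem:twist}
Let $M$ be an $N\times N$ matrix whose $m\times m$ submatrices have norm at most $m^\theta$ on $\ell_2^m$, for all $m\le N$. Then there is a norm on $\R^N\times\R^N$ with the following properties, where $C=C(p,q)$.
\begin{enumerate}
\item The subspace $\R^N\times\{0\}$ is isometric to $\ell_q^N$, and the quotient by it is $C$-isomorphic to $\ell_p^N$.
\item There are vectors $x_j$ and functionals $\xi_i$, of norm at most $C$, such that $\pair{x_j}{\xi_i}=M_{ij}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a\in\R^N$ and $1\le2^k\le N$, let $a^{[k]}$ be the restriction of $a$ to its $2^k$ coordinates of largest modulus, with ties broken by index. Put $a^{[-1]}:=0$ and
\[
 a_{(k)}:=a^{[k]}-a^{[k-1]},\qquad \bar a_k:=2^{-k}\|a^{[k]}\|_1 .
\]
Then $\|a-a^{[k]}\|_\infty\le\bar a_k$ and $\|a_{(k)}\|_2\le2\cdot2^{k/2}\bar a_k$. By Hardy's inequality for the decreasing rearrangement, $\sum_k2^k\bar a_k^p\lesssim\|a\|_p^p$, and likewise with $q'$ in place of $p$.

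For all $y,b\in\R^N$,
\begin{equation}\label{eq:swap}
 |\pair{y}{b^{[k]}}-\pair{y^{[k]}}{b}|=|\pair{y-y^{[k]}}{b^{[k]}}-\pair{y^{[k]}}{b-b^{[k]}}|\le2\cdot2^k\bar y_k\bar b_k .
\end{equation}
For $y=Ma_{(k)}$, the hypothesis on $M$ gives $\bar y_k\le2^{-k/2}\|y^{[k]}\|_2\le2\cdot2^{k\theta}\bar a_k$. The same holds for the transpose $M^*$. Define the nonlinear maps
\[
 \Omega a:=\sum_k(Ma_{(k)})^{[k]},\qquad \Omega'b:=\sum_k(M^*b_{(k)})^{[k]} .
\]
Expanding both $a$ and $b$ into blocks, we have
\[
 \pair{Ma}{b}=\sum_k\Big(\pair{Ma_{(k)}}{b^{[k]}}+\pair{a^{[k]}}{M^*b_{(k)}}-\pair{Ma_{(k)}}{b_{(k)}}\Big).
\]
Apply \eqref{eq:swap} to the first two terms, and the hypothesis on $M$ to the third. Since $1+\theta=1/p+1/q'$ and $p,q'\le2$, we obtain
\begin{equation}\label{eq:split}
 |\pair{Ma}{b}-\pair{\Omega a}{b}-\pair{a}{\Omega'b}|\le12\sum_k2^{k/p}\bar a_k\cdot2^{k/q'}\bar b_k\lesssim\|a\|_p\|b\|_{q'} .
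\end{equation}

Now set
\[
 \|(y,a)\|:=\max\Big\{\|a\|_p,\ \sup_{\|b\|_{q'}\le1}|\pair{y+Ma}{b}-\pair{a}{\Omega'b}|\Big\}.
\]
For each fixed $b$, the expression inside the supremum is linear in $(y,a)$, so this is a norm. Clearly $\|(y,0)\|=\|y\|_q$ and $\|(y,a)\|\ge\|a\|_p$. By \eqref{eq:split}, $\|(-\Omega a,a)\|\lesssim\|a\|_p$. This proves (1).

The vectors $\Omega e_j$ and $\Omega'e_i$ have at most one non-zero coordinate, which is an entry of $M$ and so has modulus at most $1$. Hence $x_j:=(0,e_j)$ has norm $O(1)$. Taking $b=e_i$ shows that the functional $\xi_i(y,a):=(y+Ma)_i$ has norm at most $2$. This proves (2).
\end{proof}

Super-reflexivity passes from a subspace and the quotient to the whole space \cite{ELP}. To keep the exact exponents we need the following refinement. See \cite{Kalton} for related results on Rademacher type.

\begin{lemma}\label{lem:three}
Let $\Y\subseteq\X$ be a closed subspace of martingale type $2$, and let $\X/\Y$ have martingale type $p\in(1,2)$. Then $\X$ has martingale type $p$.
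\end{lemma}

\begin{proof}
By \cite{Pisier:75} (see also \cite[Chapter 10]{Pisier:book}), it suffices to prove the type inequality, with $s=p$, for Paley--Walsh martingales $f=\sum_{j=1}^md_j$ on $\{\pm1\}^m$ starting at zero. For these, $\|d_j\|$ is $\mathscr F_{j-1}$-measurable. Hence, with $t_j:=\sum_{i\le j}\|d_i\|^p$, each $\tau(t):=\max\{j\le m:t_j\le t\}$ is a stopping time.

We first show that
\begin{equation}\label{eq:claim}
 t_m\le1\quad\Longrightarrow\quad\|f\|_2\lesssim1 .
\end{equation}
Let $I=(a,b]\subseteq(0,1]$ be dyadic, with halves $I',I''$. Let $\mathcal M_I$ be the space of $\mathscr F_{\tau(b)}$-measurable functions with zero conditional expectation given $\mathscr F_{\tau(a)}$. Let $f_I$ be the sum of the $d_j$ with $\varnothing\ne(t_{j-1},t_j]\subseteq I$. This selection is predictable, and $f_I\in\mathcal M_I$. The difference $e_I:=f_I-f_{I'}-f_{I''}\in\mathcal M_I$ consists of at most one term at each point, so $\|e_I\|\le|I|^{1/p}$.

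By the martingale type of $\X/\Y$, the image of $f_I$ in the quotient has $L_2$ norm $O(|I|^{1/p})$. Lift it $\mathscr F_{\tau(b)}$-measurably, at most doubling its pointwise norm, and subtract the conditional expectation given $\mathscr F_{\tau(a)}$. This gives $h_I\in\mathcal M_I$ with the same image as $f_I$, and $\|h_I\|_2\lesssim|I|^{1/p}$. Then
\[
 y_I:=h_I-h_{I'}-h_{I''}-e_I\in\mathcal M_I
\]
is $\Y$-valued, and $\|y_I\|_2\lesssim|I|^{1/p}$. For fixed $|I|=2^{-k}$ these are martingale differences, so the type $2$ of $\Y$ gives
\[
 \Big\|\sum_{|I|=2^{-k}}y_I\Big\|_2\lesssim2^{k/2-k/p}.
\]
The probability space is finite, so $f_I=h_I=0$ for all short $I$. Telescoping gives $f=h_{(0,1]}-\sum_Iy_I$, and \eqref{eq:claim} follows because $p<2$.

In general, put $S:=t_m^{1/p}$. For $k\in\mathbb Z$, let $g_k$ be the sum of the $d_j$ with $2^{kp}<t_j\le2^{(k+1)p}$. It vanishes outside $\{S>2^k\}$, which is a union of atoms of $\mathscr F_{\tau(2^{kp})}$. Applying \eqref{eq:claim} on each atom gives $\|g_k\|_2^2\lesssim4^k\P(S>2^k)$. By Cauchy--Schwarz,
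\[
 \|f\|\le\sum_{2^k<S}\|g_k\|\lesssim S^{1-p/2}W,\qquad W^2:=\sum_k2^{k(p-2)}\|g_k\|^2 .
\]
Since $\E W^2\lesssim\sum_k2^{kp}\P(S>2^k)\lesssim\E S^p$, H\"older's inequality gives $\|f\|_p\lesssim\|S\|_p$.
\end{proof}

\begin{proposition}\label{prop:space}
Put $\delta_N:=(\log N)^{\theta-1}$ if $\theta\ge\frac12$, and $\delta_N:=N^{\theta-1/2}$ if $\theta<\frac12$. There is a space $\X$ of martingale type $p$ and cotype $q$ with the following property. For each $N$ there are a matrix $H\in\{\pm1\}^{N\times N}$ of norm $O(\sqrt N)$ on $\ell_2^N$, and vectors $x_j\in\X$ and $\xi_i\in\X'$ of norm $O(1)$, such that
\[
 \pair{x_j}{\xi_i}=\delta_NH_{ij}.
\]
\end{proposition}

\begin{proof}
Choose the entries of $H$ independently at random. We use Hoeffding's inequality and $\frac14$-nets of size $9^m$ in the unit sphere of $\ell_2^m$. The probability that some $m\times m$ submatrix, for some $m$, has norm above $C\sqrt{m\log(eN/m)}$ is at most
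\[
 \sum_{m=1}^N(eN/m)^{2m}\,81^m\,(eN/m)^{-C^2m/8},
\]
which is less than $1$ for a large absolute constant $C$. Fix $H$ outside this event. Its $m\times m$ submatrices have norm at most
\[
 \min\big\{m,\,C\sqrt{m\log(eN/m)}\big\}\lesssim m^\theta/\delta_N .
\]
For $\theta\ge\frac12$, the last step takes the geometric mean with weights $2\theta-1$ and $2-2\theta$. For $\theta<\frac12$, it uses only the second bound. So Lemma \ref{lem:twist} applies to a fixed multiple of $\delta_NH$. It gives a space $\X_N$ and, after rescaling, the required vectors.

Let $\X:=(\bigoplus_N\X_N)_{\ell_2}$. The subspace $(\bigoplus\ell_q^N)_{\ell_2}$ has martingale type $2$. The quotient is isomorphic to $(\bigoplus\ell_p^N)_{\ell_2}$, which has martingale type $p$. By Lemma \ref{lem:three}, $\X$ has martingale type $p$. Similarly, $\X'$ has a subspace isomorphic to $(\bigoplus\ell_{p'}^N)_{\ell_2}$ with quotient $(\bigoplus\ell_{q'}^N)_{\ell_2}$. So $\X'$ has martingale type $q'$, and $\X$ has martingale cotype $q$.
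\end{proof}

\section{Lower bounds}\label{sec:lower}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Take $\X$ from Proposition \ref{prop:space}. Let $s^*:=\max(s,s')$, and let $N$ be the least power of two with $N\ge n^{s^*}$. For large $n$ we have $N\le2^{n/2}$. Write $u\in E$ as $u=Nu_1+u_2$ with $0\le u_2<N$, and define
\[
 K(u,v):=\omega(2^{-n})\frac{H_{u_2v_2}}{N|u_1-v_1|}\quad\text{if }u_1\ne v_1,\qquad K(u,v):=0\quad\text{otherwise}.
\]
Then $|K(u,v)|\le2\omega(2^{-n})/|u-v|$, and $K$ is supported in $1\le|u-v|<2^n$. For $v\ne w$ we always have $|v-w|/|u-v|\ge2^{-n}$. Thus the size bound alone shows that $K$ is $\omega$-standard.

The operator is $T=\omega(2^{-n})\,S\otimes(H/N)$, where $S$ has entries $1/|u_1-v_1|$ off the diagonal and norm $O(n)$ on $\ell_s$. The matrix $H/N$ is a contraction on $\ell_1$ and $\ell_\infty$, and has norm $O(N^{-1/2})$ on $\ell_2$. By interpolation,
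\[
 \|T\|_{\ell_s\to\ell_s}\lesssim n\,\omega(2^{-n})N^{-1/s^*}\le1 .
\]

On the other hand, let $f(v):=x_{v_2}$ and $g(u):=\xi_{u_2}$. Then $\|f\|_s\|g\|_{s'}\lesssim2^n$, while $H_{ij}^2=1$ gives
\[
 \pair{Tf}{g}=\omega(2^{-n})\,N\delta_N\sum_{u_1\ne v_1}\frac1{|u_1-v_1|}\gtrsim2^n\,n\,\omega(2^{-n})\,\delta_N .
\]
Since $\delta_N\asymp(\log n)^{\theta-1}$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) Suppose that $\omega\lesssim\omega_\alpha$. A uniformly convex space has some martingale type $p$ and cotype $q$ with $0<\theta<1$, and we may decrease $\alpha$ so that $\alpha<1-\theta$. Theorem \ref{thm:main}\eqref{it:dini} then gives $O(n^{1-\alpha})$. Conversely, the space of Theorem \ref{thm:sharp} with $\theta=\frac12$ has an equivalent uniformly convex norm. A power saving in it forces $\omega(2^{-n})\lesssim n^{-\gamma}\sqrt{\log n}$, and hence $\omega\lesssim\omega_{\gamma/2}$.

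(2) Sufficiency is Theorem \ref{thm:main}\eqref{it:dini}. If $\nu<-\theta$, choose $\alpha$ with $\max(0,1+\nu)<\alpha<1-\theta$. Then $\|\omega_\alpha\|_{\Dini^\nu}<\infty$, but Theorem \ref{thm:sharp} gives norms of order at least $n^{1-\alpha}(\log n)^{\theta-1}$, which is not $O(n^\theta)$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

For $s=2$, the Marcinkiewicz--Zygmund step in Lemma \ref{lem:test} needs only a bound on the functions $T1_Q$. So Theorem \ref{thm:main}\eqref{it:dini} remains true for $s=2$ when $L_2$-boundedness is replaced by the testing conditions
\[
 \|T1_Q\|_2+\|T^*1_Q\|_2\lesssim\mu(Q)^{1/2},\qquad Q\in\bigcup_k\DD_k .
\]
In this form the order $-\theta$ is optimal for every $\theta>0$, already for scalar functions. On $\{0,\dots,2^n-1\}$, take the dyadic intervals as cubes, and the $\omega$-standard kernel $\omega(2^{-n})(-1)^{u-v}/|u-v|$. By the alternating series estimate, $|T1_Q(u)|\lesssim1/(1+d(u,Q))$, so the testing conditions hold. The function $v\mapsto(-1)^v$ shows that the norm is $\gtrsim n\,\omega(2^{-n})$. Now take $\omega=\omega_\alpha$ as in the proof of Corollary \ref{cor}.

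Proposition \ref{prop:space} has a purely geometric consequence. Let $D_N$ be the Banach--Mazur distance from the $2N$-dimensional space $\X_N$ to Euclidean space. Then
\[
 \delta_NN^2=\sum_{i,j}H_{ij}\pair{x_j}{\xi_i}\lesssim D_NN^{3/2}.
\]
For $\theta=\frac12$ this gives $D_N\gtrsim\sqrt{N/\log N}$, inside one uniformly convex space. Thus the bound $o(\sqrt N)$ of Milman and Wolfson \cite{MW} for spaces of nontrivial type cannot be improved by a power. Also, $H/N$ has norm $\gtrsim(\log N)^{-1/2}$ on $\ell_2^N(\X)$, whereas interpolation gives power decay on Pisier's $\vartheta$-Hilbertian spaces \cite{Pisier:10}. So the complexification of $\X$ is not isomorphic to a subspace of a quotient of such a space, for any $\vartheta>0$. To our knowledge both questions were open. The choice of a random matrix matters here, since for Walsh matrices power decay holds by Bourgain's Hausdorff--Young inequality \cite{Bourgain:82}.

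We leave open the exact growth for $L_s$-bounded operators with very rough kernels when $\theta<\frac12$. For $p<2<q$, $s=2$ and $0\le\alpha<1$, the construction of Section \ref{sec:lower} with $\omega=\omega_\alpha$ and $N\asymp n^{2(1-\alpha)}$ gives the lower bound $n^{2\theta(1-\alpha)}$. The critical Dini order for the estimate $O(n^\theta)$ therefore lies in $[-\frac12,-\theta]$ in this case, and we do not know its value.

\end{document}
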